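\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newenvironment{hyp}[1]{\par\medskip\noindent\textbf{Assumption #1 : }\itshape}{\par\medskip}

\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\tL}{\tilde\Lambda}
\newcommand{\tLm}{\tilde\Lambda^{\mathrm M}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\HA}{A$^*$}
\newcommand{\HB}{B$^*$}

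\begin{document}

\title{Splitting trees with mutations at birth :\\ all the scaling limits of the marked coalescent point process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a splitting tree with neutral mutations at birth, the genealogy and the mutational history of the individuals alive at level $\tau$ are coded by the marked coalescent point process. Delaporte proved that it converges in a large population asymptotic, provided that the contour of the tree converges to a Lévy process with infinite variation and that the mutation probabilities follow one of two prescribed regimes.

We replace these hypotheses by necessary and sufficient conditions, valid for arbitrary lifespan measures and arbitrary measurable mutation functions, and we determine all the possible limits, whatever the population size one conditions on. The limiting intensity is given by an explicit series involving only the scale function and one finite measure. When mutations are too frequent for convergence, their normalized counting measure has a limit which does not depend on the mutation functions. In the infinite variation case we also obtain the limit of the first lineage, for any limiting lifetime of the ancestor.
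\end{abstract}

\section{Introduction}

In a splitting tree \cite{GK,L}, each individual begets during her life children whose birth levels and lifetimes form a Poisson process with intensity $\dd t\,\Lambda(\dd r)$. The lifespan measure $\Lambda$ satisfies $\int(1\wedge r)\Lambda(\dd r)<\infty$. The tree is \emph{marked} when a child with lifetime $r$ is declared a mutant with probability $f(r)$, independently of everything else. As in \cite{D2}, `level' refers to the real time of the population. The \emph{depth} of a level is its distance below a fixed horizon $\tau>0$.

The genealogy of the individuals alive at $\tau$ is a coalescent point process \cite{L}, whose scaling limit was found by Popovic \cite{P} for critical birth and death processes. The allelic partition of such populations is studied in \cite{CL,DL} for Poissonian mutations, and in \cite{R} for mutations at birth. The closest work to ours is that of Delaporte \cite{D1,D2}, who introduced the \emph{marked coalescent point process} $\Sigma_n$ of a sequence of marked trees $\T_n$ conditioned on having $I_n$ extant individuals. She proved \cite[Th.~3.2 and 3.7]{D2} that $\Sigma_n$ converges to a Poisson measure under two hypotheses. First, the contour processes converge to a Lévy process with infinite variation (Assumption A). Second, the mutation functions are either constant and of order $1/I_n$ (B.1), or converge uniformly, after division by $1\wedge r$, to a function with a finite limit at $0$ (B.2). This result is applied in \cite{ADL} to sample genealogies. We are not aware of any weakening of these hypotheses, nor of a converse.

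\paragraph*{Mutations on one lineage}
The proofs in \cite{D2} go through time reversal, the convergence of a marked ladder height process, and that of the Markov chain of consecutive mutations. We do not ask the mutations to be consecutive, and compute instead the mean number of $k$-tuples of mutations at given depths. This number is a product of explicit kernels (Proposition~\ref{prop_mom}). They involve only the scale function $W_n$ of the contour and the measure
\[
\mu_n(\dd x)=I_n\Big(\int_{(x,\infty)}f_n(r)\Lambda_n(\dd r)\Big)\dd x,\qquad 0\le x\le\tau .
\]
The computation is in the spirit of Kac's moment formula \cite{FP}. The outcome is continuous in $(W_n,\mu_n)$, which gives sufficient conditions, and it can be inverted, which shows that they are necessary. From \cite{L,D2} we take the coding of lineages by excursions and the reduction to a null array.

\paragraph*{Convergence results}
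Let $N_n$ be the mean population size at $\tau$ given survival. Suppose that $N_n/I_n$ has a positive finite limit, as it does in \cite{D2}, or that we simply condition on survival. Then $\Sigma_n$ has a nonzero limit \emph{if and only if} the contours, with jumps truncated at $\tau$, converge to a non-monotone Lévy process and $\mu_n$ converges weakly (Theorem~\ref{th_main} and Corollary~\ref{cor_surv}). The limiting contour may have finite variation, and nothing is required from $f_n$ beyond measurability. If the contours converge and the mass of $\mu_n$ tends to infinity, there is always a limit after normalization (Theorem~\ref{th_dense}).

The cases $N_n/I_n\to\infty$ and $N_n/I_n\to0$ are settled in Theorem~\ref{th_other}. Since $N_n/I_n$ converges in $[0,\infty]$ along a subsequence, this completes the list of possible limits. Finally, Theorem~\ref{th_first} deals with the first lineage, which is left out of $\Sigma_n$. In \cite[Rem.~3.4 and Ex.~1]{D2} it is treated only when the ancestor outlives $\tau$ or when lifetimes are exponential.

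\paragraph*{Outline}
Section~\ref{sec_prelim} fixes the topology and recalls what we need about scale functions. The results are stated in Section~\ref{sec_results} and proved in Section~\ref{sec_proofs}. The appendix contains two analytic lemmas.

\section{Preliminaries}\label{sec_prelim}

\subsection{Topology}

Let $\cM$ be the space of finite measures on $[0,\tau]$ with the weak topology, and write $\|\xi\|$ for the mass of $\xi\in\cM$. A lineage is an element of
\[
E:=\{(h,\xi)\in(0,\tau]\times\cM,\ \xi((h,\tau])=0\},
\]
whose coordinates are denoted by $(H,\xi)$. A subset of $E$, or of $\R_+\times E$, is \emph{bounded} if $H$ stays away from $0$ on it. A \emph{test function} is a bounded continuous function with bounded support. Measures which are finite on bounded sets converge \emph{vaguely} if their integrals against all test functions converge. In particular no mass may escape to $\|\xi\|=\infty$. For random measures, convergence in distribution in this topology is equivalent to convergence of the Laplace functionals at nonnegative test functions \cite[Th.~4.11]{Ka2}. A limit is called \emph{nonzero} if it is not a.s.\ the null measure.

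We denote by $\cC$ the set of nonnegative continuous functions with compact support in $(0,\tau)$. A property holds for \emph{small} $\varphi\in\cC$ if it holds whenever $\sup\varphi$ is below some positive constant. For a measure $\Gamma$ on $(0,\infty)$ we set $\bar\Gamma(x):=\Gamma((x,\infty))$.

\subsection{Scale functions of spectrally positive Lévy processes}

Let $Z$ be a Lévy process with jumps in $(0,\tau]$. Then $\E(e^{-qZ_t})=e^{t\psi(q)}$ for $q\ge0$, where
\[
\psi(q)=\alpha q+\frac{b^2}2q^2+\int_{(0,\tau]}(e^{-qr}-1+qr)\Lambda(\dd r).
\]
Equivalently,
\begin{equation}\label{eq_F}
F(q):=\frac{\psi(q)}q=\alpha+\int_{[0,\tau]}\frac{1-e^{-qx}}{x}\,\omega(\dd x),\qquad \omega(\dd x):=\frac{b^2}2\delta_0(\dd x)+x\bar\Lambda(x)\dd x .
\end{equation}
Convergence in law of such processes amounts to pointwise convergence of their exponents (see \cite[VII.3]{JS}). Let $\cL$ be the set of those $\psi$ which are positive for large $q$. The paths of $Z$ are non-monotone iff $\psi\in\cL$ and $\psi$ is not linear.

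For $\psi\in\cL$ with largest root $\eta$, the scale function $W$ vanishes on $(-\infty,0)$, is continuous and nondecreasing on $[0,\infty)$, and is positive on $(0,\infty)$. Its Stieltjes measure $\dd W$, which includes the atom $W(0)\delta_0$, has Laplace transform $1/F$ on $(\eta,\infty)$. Since $F'$ is the Laplace transform of $\omega$, differentiation gives
\begin{equation}\label{eq_xW}
x\,\dd W(x)=(\dd W*\dd W*\omega)(\dd x).
\end{equation}
If $\psi$ is linear, $W$ is constant on $[0,\infty)$. Otherwise it is strictly increasing there \cite[Th.~8.1]{K}. If $Z$ has infinite variation, then $W(0)=0$ and $W$ is $C^1$ on $(0,\infty)$ (\cite[Lemma~8.6]{K}, \cite[Lemma~2.4]{KKR}).

Suppose that $Z$ is non-monotone with finite variation and drift $-c$, so that $W(0)=1/c$. Let $Y$ be distributed under $\P_y$ as $y-Z$. Let $T_h$ be its hitting time of $h$, and $T^-$ its entrance time in $(-\infty,0)$. For $h>0$ and $y\le h$ we have \cite[Th.~8.1 and 8.7]{K}
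\begin{equation}\label{eq_exit}
\P_y(T^-<T_h)=1-\frac{W(y)}{W(h)},
\end{equation}
and the mean occupation measure of $Y$ before $T^-\wedge T_h$ has density
\begin{equation}\label{eq_u}
u_h(y,a)=\frac{W(y)W(h-a)}{W(h)}-W(y-a),\qquad a>0 .
\end{equation}
The inequality $u_h\geq0$ says that $y\mapsto W(y-a)/W(y)$ is nondecreasing. Hence $\log W$ is concave on $(0,\infty)$.

\section{Limit theorems for splitting trees with mutations at birth}\label{sec_results}

\subsection{Lineages and the contour process}\label{sec_contour}

Consider a marked splitting tree with lifespan measure $\Lambda\neq0$ and measurable mutation function $f$, whose ancestor is unmarked and has lifetime $x>0$. Label the individuals alive at $\tau$ by $0,1,\dots$ in the order of the contour process of \cite{L}. For $i\ge1$, let $H^{(i)}$ be the depth at which the lineages of $i$ and $i-1$ coalesce. Let $\xi^{(i)}$ be the point measure of the depths of the mutations on lineage $i$, down to $H^{(i)}$ included. The pair $(H^{(i)},\xi^{(i)})$ is the object denoted by $\sigma^{(i)}$ in \cite{D2}. The measure $\xi^{(0)}$ records the depths of all the mutations on lineage $0$.

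Choose a speed $c>0$ for the contour. Let $\tL$ and $\tLm$ be the images of $c\Lambda$ and $cf\Lambda$ by $r\mapsto r\wedge\tau$; this truncation does not affect the tree below $\tau$. Let $Z$ have drift $-c$, marked jumps with intensity $\tLm$ and unmarked jumps with intensity $\tL-\tLm$, and let $Y$ be as above. We call a jump time $t\le T^-$ \emph{ancestral} if $Y_s<Y_{t-}$ for all $s\in[t,T^-]$, and we set
\[
H:=\sup_{t<T^-}Y_t,\qquad \xi:=\sum_{t\text{ ancestral and marked}}\delta_{Y_{t-}} .
\]
The following is contained in \cite[Cor.~3.5, Th.~4.3, Prop.~5.6]{L} and, as regards marks, in \cite[Sec.~3.1 and 4.2.1]{D2}.

\begin{proposition}\label{prop_contour}
Given survival, the number of individuals alive at $\tau$ is geometric with mean $N=cW(\tau)$. Given that this number is $I\ge1$, the variables $\xi^{(0)}$ and $(H^{(i)},\xi^{(i)})$, $1\le i<I$, are independent, and each pair has the law of $(H,\xi)$ under $\P_0(\,\cdot\mid T^-<T_\tau)$. If $x<\tau$, then $\xi^{(0)}$ has the law of $\xi$ under $\P_{\tau-x}(\,\cdot\mid T^-<T_\tau)$. Otherwise $\xi^{(0)}=0$.
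\end{proposition}

\subsection{Definitions and notation}

\subsubsection{The sequence of populations}

Let $(\T_n)$ be any sequence of marked splitting trees, with parameters $(\Lambda_n,f_n,x_n)$. Any rescaling of lengths is included in these parameters. Given speeds $c_n$, all the objects above receive an index $n$; note that $N_n>1$ does not depend on $c_n$. We condition $\T_n$ on having $I_n$ individuals alive at $\tau$, where $I_n\to\infty$, and define
\[
\Sigma_n:=\sum_{i=1}^{I_n-1}\delta_{(i/I_n,\,H_n^{(i)},\,\xi_n^{(i)})} .
\]
We write $\Sigma_n[\gamma]$ for the same measure with $\gamma\xi_n^{(i)}$ in place of $\xi_n^{(i)}$. Finally we set
\[
\mu_n(\dd x):=\tLm_n((x,\tau])\,\dd x\in\cM,\qquad \lambda_n:=\|\mu_n\|=c_n\int(r\wedge\tau)f_n(r)\Lambda_n(\dd r).
\]
Unless otherwise stated, \textbf{we take $c_n=I_n$}.

\begin{hyp}{\HA}
$Z_n$ converges in law to a Lévy process $Z$ with non-monotone paths.
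\end{hyp}
\begin{hyp}{\HB}
$\mu_n$ converges in $\cM$ to some measure $\mu$.
\end{hyp}

Under \HA, the notation $\psi,\alpha,b,\Lambda,W$ refers to $Z$.

\subsubsection{A series attached to a scale function and a measure}

For $\psi\in\cL$ and $\mu\in\cM$, set $D:=\dd W*\mu$. Define a measure $m$ on $(0,\tau)$ and, for $x\in(0,\tau)$, a measure $K(x,\cdot)$ on $[x,\tau)$ by
\begin{equation}\label{eq_K}
m(\dd a):=\frac{D(\dd a)}{W(a)},\qquad K(x,\dd a):=D(\dd a-x)-\frac{W(a-x)}{W(a)}\,D(\dd a).
\end{equation}
For $v\in\cC$ and $g$ bounded on the support of $v$, let
\begin{gather*}
J_k(v,g):=\int m(\dd a_1)K(a_1,\dd a_2)\cdots K(a_{k-1},\dd a_k)\,v(a_1)\cdots v(a_k)\,g(a_k),\\
\cS(v,g):=\sum_{k\ge1}(-1)^{k-1}J_k(v,g).
\end{gather*}
The total variation of $K(x,\cdot)$ is at most $2\|\mu\|W(\tau)$, so the series converges for small $v$. We also set $g_h(a):=W(h-a)/W(h)$. The objects attached to $(\psi_n,\mu_n)$ are denoted by $D_n,m_n,K_n,J_{n,k},\cS_n,g_{n,h}$.

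\subsection{Main results}

\paragraph*{Populations of typical size}

\begin{theorem}\label{th_main}
The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item $N_n/I_n$ converges in $(0,\infty)$, and $\Sigma_n$ converges in distribution to a nonzero limit.
\item Assumptions \HA\ and \HB\ hold.
\end{enumerate}
In this case $N_n/I_n\to W(\tau)$, and the limit of $\Sigma_n$ is a Poisson measure on $[0,1]\times E$ with intensity $\Leb\otimes\Pi$. Here $\Pi$ is the only measure on $E$ such that $\xi(\{0\})=0$ a.e.\ and, for $h\in(0,\tau]$ and small $\varphi\in\cC$,
\begin{equation}\label{eq_Pi}
\Pi(H>h)=\frac1{W(h)}-\frac1{W(\tau)},\qquad \Pi\big(1-e^{-\xi(\varphi)};\,H\le h\big)=\cS(v,g_h),
\end{equation}
with $v=1-e^{-\varphi}$. Moreover:
\begin{enumerate}[\upshape(a)]
\item For some $\theta\ge0$ and some measurable $f:(0,\tau]\to[0,1]$ with $\int rf(r)\Lambda(\dd r)<\infty$,
\begin{equation}\label{eq_mu}
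\mu(\dd x)=\theta\delta_0(\dd x)+\Big(\int_{(x,\tau]}f\,\dd\Lambda\Big)\dd x .
\end{equation}
\item Every pair made of a nonlinear $\psi\in\cL$ and a measure of the form \eqref{eq_mu} arises in this way.
\item The pair $(W(\tau),\Pi)$ determines $(\psi,\mu)$.
\end{enumerate}
\end{theorem}

The condition on $N_n/I_n$ cannot be removed from (i), see Example 1. It disappears when no size is prescribed.

\begin{corollary}\label{cor_surv}
Assume that $N_n\to\infty$ and set $I_n=\lceil N_n\rceil$. Condition $\T_n$ only on survival at $\tau$, and let the sum defining $\Sigma_n$ run over all extant individuals $i\ge1$. Then $\Sigma_n$ has a nonzero limit in distribution iff \HA\ and \HB\ hold. The limit is a Poisson measure with intensity $\Leb\otimes\Pi$ restricted to $[0,\mathbf e]\times E$, where $\mathbf e$ is an independent standard exponential variable.
\end{corollary}

\begin{remark}
The hypotheses of \cite{D2} are special cases of (ii). Our $\T_n$ is the rescaled tree of that paper. Our $Z_n$ is its rescaled Lévy process, with jumps truncated at $\tau$ and time multiplied by a factor tending to $1$. So A implies \HA. Under B.1, $f_n\equiv\theta_n$ with $I_n\theta_n\to\theta$. Then $\lambda_n=\theta_n(I_n-\alpha_n)\to\theta$ and $\mu_n([\delta,\tau])\to0$ for $\delta>0$, so that $\mu=\theta\delta_0$. Under B.2, with $f(r)/r\to\kappa$, one applies \cite[Prop.~5.2]{D2} to $r\mapsto f_n(r)\int_0^{r\wedge\tau}\phi$, for continuous $\phi$, and gets \eqref{eq_mu} with $\theta=\kappa b^2$.
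\end{remark}

\begin{remark}
In general, $\theta$ and $f$ may both be nonzero although $b=0$, and $f$ need be neither continuous nor $O(r)$. The pairs $(\theta,f)$ are those used to prune Lévy trees in \cite{ADV}. If $Z$ has finite variation and $\theta>0$, then $K(x,\{x\})=\theta W(0)>0$, so that limiting lineages can carry several mutations at the same depth.
\end{remark}

\paragraph*{Frequent mutations}

\begin{theorem}\label{th_dense}
Assume \HA\ and $\lambda_n\to\infty$. Then $\Sigma_n[1/\lambda_n]$ converges in distribution to a Poisson measure on $[0,1]\times E$ with intensity $\Leb\otimes\Pi^\infty$. The measure $\Pi^\infty$ is characterized as in Theorem~\ref{th_main}, with $\mu=\delta_0$ and $v=\varphi$. In particular it depends only on $\psi$.
\end{theorem}

Thus under \HA, for any mutation functions, every subsequence has a further subsequence to which Theorem~\ref{th_main} or Theorem~\ref{th_dense} applies.

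\begin{remark}
The choice $f_n\equiv1$ is allowed, since then $\lambda_n=I_n-\alpha_n$. Under $\Pi^\infty$, $\xi$ is therefore the scaling limit of the count of generations along a lineage (compare with \cite{LGLJ,SS}), and frequent mutations follow this clock whatever their dependence on lifetimes. When $\mu=\theta\delta_0$, formula \eqref{eq_Pi} shows that $\Pi$ is obtained from $\Pi^\infty$ by replacing $\xi$ with a Poisson measure of intensity $\theta\xi$.
\end{remark}

\paragraph*{Populations of atypical size}

\begin{theorem}\label{th_other}
\begin{enumerate}[\upshape(a)]
\item If $N_n/I_n\to\infty$, then $\Sigma_n$ has no nonzero limit in distribution.
\item Assume that $N_n/I_n\to0$. Take $c_n=N_n$ and set $\beta_n:=I_n/(N_n-1)$. Then $\Sigma_n$ has a nonzero limit in distribution iff there are $\theta\in\R_+$ and functions $\rho,\rho_1$, locally integrable on $(0,\tau]$, with $\rho$ not a.e.\ zero, such that
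\begin{equation}\label{eq_star}
\beta_n\dd W_n\to\rho(a)\dd a\ \text{ and }\ \beta_n\mu_n\to\rho_1(a)\dd a\ \text{ vaguely on }(0,\tau],\qquad \lambda_n\to\theta .
\end{equation}
The limit is then Poisson with intensity $\Leb\otimes\Pi$, where $\Pi(H\in\dd h)=\rho(h)\dd h$ and $\xi=(B+B')\delta_H$. Given $H$, the variables $B$ and $B'$ are independent, $B$ is Bernoulli with mean $\rho_1(H)/\rho(H)$, and $B'$ is geometric on $\{0,1,\dots\}$ with mean $\theta$. The triples which occur are exactly those for which $\rho_1$ and $\rho-\rho_1$ have nonnegative nonincreasing versions.
\end{enumerate}
\end{theorem}

Passing to a subsequence, we see that for arbitrary $\Lambda_n$, $f_n$ and $I_n\to\infty$, every nonzero limit of $\Sigma_n$ is one of the Poisson measures of Theorems~\ref{th_main} and \ref{th_other}.

\paragraph*{The first lineage}

\begin{theorem}\label{th_first}
Assume \HA\ and \HB, that $Z$ has infinite variation, and that $x_n\to x\in[0,\infty]$. Set $y:=(\tau-x)^+$ and
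\[
g^y(a):=\frac{W(y)W(\tau-a)-W(\tau)W(y-a)}{W(\tau)-W(y)}\ \ (y<\tau),\qquad
g^\tau(a):=\frac{W(\tau)}{W'(\tau)}W'(\tau-a)-W(\tau-a).
\]
Then $(\xi_n^{(0)},\Sigma_n)$ converges in distribution to a pair of independent variables. The limit $\xi^{(0)}$ is carried by $(0,\tau)$ and satisfies, for small $\varphi\in\cC$ and $v=1-e^{-\varphi}$,
\[
\E\big(1-e^{-\xi^{(0)}(\varphi)}\big)=\cS(v,g^y).
\]
If \HB\ is replaced by $\lambda_n\to\infty$, the same holds for $(\xi_n^{(0)}/\lambda_n,\Sigma_n[1/\lambda_n])$, with $\mu=\delta_0$ and $v=\varphi$.
\end{theorem}

\paragraph*{Example 1 : Brownian motion with drift}
Assume \HA\ with $\psi(q)=\alpha q+q^2$, so that $W(a)=(1-e^{-\alpha a})/\alpha$ (read $W(a)=a$ if $\alpha=0$). Since $\Lambda=0$, Assumption \HB\ just says that the numbers $\lambda_n$ converge, to $\theta$ say. One computes
\[
m(\dd a)=\frac{\theta\alpha\,\dd a}{e^{\alpha a}-1},\qquad K(x,\dd a)=\theta\,\frac{e^{\alpha x}-1}{e^{\alpha a}-1}\,\dd a,\qquad
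\frac{\alpha\,g_h(a)}{e^{\alpha a}-1}=\Pi(a<H\le h).
\]
The product in $J_k$ telescopes, and \eqref{eq_Pi} says that given $H$, $\xi$ is a Poisson process of rate $\theta$ on $(0,H)$. Besides, $\Pi(H\in\dd h)=\frac{\alpha^2}{4}\sinh^{-2}(\alpha h/2)\,\dd h$. So $\alpha$ and $-\alpha$ give the same $\Pi$, which reflects the classical duality between subcritical and supercritical birth and death processes. By interlacing two sequences of trees corresponding to $\pm\alpha\ne0$, one obtains a convergent $(\Sigma_n)$ for which \HA\ fails.

\paragraph*{Example 2 : Stable lifetimes}
Fix $p\in(1,2)$ and $s\ge0$. Take $I_n=n$, $f_n(r)=1\wedge r^s$ and $\Lambda_n(\dd r)=n^{-1}r^{-1-p}\mathbf 1_{r>r_n}\dd r$, where $r_n^{1-p}=(p-1)n$. Then \HA\ holds, $Z$ being a $p$-stable process with jumps truncated at $\tau$, and
\[
\lambda_n=\int_{r_n}^\infty(r\wedge\tau)(1\wedge r^s)\,r^{-1-p}\,\dd r .
\]
Assumption B.2 requires $s\ge1$. By Theorem~\ref{th_main}, $\Sigma_n$ converges exactly when $s>p-1$. Otherwise Theorem~\ref{th_dense} applies, with $\lambda_n$ of order $\log n$ if $s=p-1$, and of order $n^{1-s/(p-1)}$ if $s<p-1$.

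\section{Proofs of statements}\label{sec_proofs}

Section~\ref{sec_pr} contains the exact computations at rank $n$, and the statement of a convergence criterion. We deduce the results on $\Sigma_n$ in Section~\ref{sec_pm}. The criterion is proved in Section~\ref{sec_cv}, along with Theorem~\ref{th_first}.

\subsection{Preliminary results}\label{sec_pr}

In this subsection the speeds $c_n$ are arbitrary.

\subsubsection{Factorial moments of the mutations}

For a point measure $\xi=\sum_i\delta_{a_i}$, set $e_0(v):=1$ and $e_k(v):=\sum_{i_1<\dots<i_k}v(a_{i_1})\cdots v(a_{i_k})$.

\begin{proposition}\label{prop_mom}
Fix $n$ and drop it from the notation. For $k\ge1$, $h\in(0,\tau]$, $y<h$ and measurable $v\ge0$,
\begin{equation}\label{eq_mom}
\E_y\big(e_k(v);\,T^-<T_h\big)=J_k\big(v,u_h(y,\cdot)\big).
\end{equation}
Moreover $m$ has a nonincreasing density, $0\le K(x,\dd a)\le D(\dd a-x)$, and $D([0,a])\le\lambda W(a)$.
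\end{proposition}

\begin{proof}
The last bound is clear from $D=\dd W*\mu$. By Fubini's theorem, $D$ has density $\int\tLm(\dd r)(W(a)-W(a-r))$. Inserting this in \eqref{eq_K} and comparing with \eqref{eq_u}, we get
\begin{equation}\label{eq_mK}
m(\dd a)=\dd a\int\tLm(\dd r)\Big(1-\frac{W(a-r)}{W(a)}\Big),\qquad K(x,\dd a)=\dd a\int\tLm(\dd r)\,u_a(a-r,x).
\end{equation}
The assertions on $m$ and $K$ follow, since $W(a-r)/W(a)$ is nondecreasing in $a$ and $u_a\ge0$.

Denote by $\Phi_k(y,h)$ the left-hand side of \eqref{eq_mom}, for $k\ge0$. If $y<0$ it equals $\mathbf 1_{k=0}$. For $k\geq1$, we sort the $k$-tuples of marked ancestral times according to their earliest element $t$. As $Y$ has no positive jumps, the event that $T^-<T_h$ and that the jump time $t$ is ancestral can be described as follows: $t\le T^-\wedge T_h$, and the path after $t$ enters $(-\infty,0)$ before hitting $Y_{t-}$. On this event, the later ancestral times are those of the path after $t$. The compensation formula for marked jumps and the Markov property thus give
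\[
\Phi_k(y,h)=\int_0^h\dd a\;u_h(y,a)\,v(a)\int\tLm(\dd r)\,\Phi_{k-1}(a-r,a).
\]
For $k=1$, this is \eqref{eq_mom}, by \eqref{eq_exit} and the first formula in \eqref{eq_mK}. The second formula in \eqref{eq_mK} gives the induction step.
\end{proof}

Given weights $\gamma_n>0$, let $\Pi_n$ be $I_n$ times the law of $(H_n^{(1)},\gamma_n\xi_n^{(1)})$, and let $\nu_n$ be its first marginal. Set
\[
\beta_n:=\frac{I_nN_n}{c_n(N_n-1)},
\]
which agrees with Theorem~\ref{th_other} when $c_n=N_n$. At rank $n$ we have $\P_0(T^-<T_\tau)=1-1/N_n$ and $u_h(0,\cdot)=g_{n,h}/c_n$. Hence Propositions~\ref{prop_contour} and \ref{prop_mom}, with \eqref{eq_exit}, yield
\begin{equation}\label{eq_nu}
\nu_n((h,\tau])=\beta_n\Big(\frac1{W_n(h)}-\frac1{W_n(\tau)}\Big),\qquad
\Pi_n\big(\xi(A);\,H\le h\big)=\beta_n\gamma_n\int_A g_{n,h}\,\dd m_n .
\end{equation}
The density $\beta_nW_n'/W_n^2$ of $\nu_n$ is nonincreasing, by concavity of $\log W_n$. Any vague limit of $(\nu_n)$ on $(0,\tau]$ therefore has a nonincreasing density. The same holds on $(0,\tau)$ for limits of multiples of $m_n$.

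Let $\varphi\in\cC$ vanish on $(0,\delta)$, and set $v_n:=1-e^{-\gamma_n\varphi}\le\gamma_n\varphi$. Proposition~\ref{prop_mom} gives
\begin{equation}\label{eq_geom}
|J_{n,k}(v_n,g)|\le m_n(v_n|g|)\ \text{ if }k=1,\qquad
|J_{n,k}(v_n,g)|\le m_n(v_n)\big(\gamma_n\lambda_nW_n(\tau)\sup\varphi\big)^{k-1}\sup_{\{\varphi>0\}}|g|\ \text{ for all }k.
\end{equation}
Now $1-e^{-\gamma_n\xi(\varphi)}=\sum_{k\ge1}(-1)^{k-1}e_k(v_n)$ for a finite point measure $\xi$. So, as soon as $\gamma_n\lambda_nW_n(\tau)\sup\varphi<1$, Fubini's theorem gives
\begin{equation}\label{eq_Lap}
\Pi_n\big(1-e^{-\xi(\varphi)};\,H\le h\big)=\beta_n\cS_n(v_n,g_{n,h}).
\end{equation}

\subsubsection{Reduction to one lineage}

\begin{lemma}\label{lem_array}
\begin{enumerate}[\upshape(i)]
\item If $\Pi_n\to\Pi$ vaguely, then $\Sigma_n[\gamma_n]$ converges in distribution to a Poisson measure on $[0,1]\times E$ with intensity $\Leb\otimes\Pi$.
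\item Take $\gamma_n=1$, and suppose that $\Sigma_n$ has a nonzero limit in distribution. Then $\Pi_n(G)$ converges for every test function $G$, $\nu_n$ converges vaguely on $(0,\tau]$ to some $\nu\ne0$, and
\begin{equation}\label{eq_tight}
\lim_{M\to\infty}\limsup_n\Pi_n(H>\eps,\ \|\xi\|>M)=0\qquad\text{for all }\eps>0 .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For a test function $G\ge0$ on $\R_+\times E$, independence gives
\[
\E\big(e^{-\Sigma_n[\gamma_n](G)}\big)=\prod_{i=1}^{I_n-1}\Big(1-\frac1{I_n}\Pi_n\big(1-e^{-G(i/I_n,\cdot)}\big)\Big).
\]
The integrals are uniformly bounded, and $\frac1{I_n}\sum_i\delta_{i/I_n}\otimes\Pi_n\to\Leb\otimes\Pi$. So the product tends to $\exp(-(\Leb\otimes\Pi)(1-e^{-G}))$.

(ii) Let $\Sigma$ be the limit and $G$ a test function on $E$ with values in $[0,\frac12]$. Then
\[
\big(1-\Pi_n(G)/I_n\big)^{I_n-1}\longrightarrow\E\big(e^{\Sigma(\log(1-G))}\big)\in(0,1].
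\]
So $\Pi_n(G)$ has a finite limit $L(G)$. As $\Sigma$ is nonzero, $L(G)>0$ for some $G$ depending on $H$ only. By dominated convergence, $L(G_M)\to0$ whenever $G_M\downarrow0$ pointwise, which gives \eqref{eq_tight}.
\end{proof}

\subsubsection{A convergence criterion}

\begin{proposition}\label{prop_cv}
Suppose that either $\gamma_n\equiv1$ or $\gamma_n\to0$, and that
\begin{enumerate}[\upshape(1)]
\item $\psi_n\to\psi\in\cL$ pointwise, and $\gamma_n\mu_n\to\mu$ in $\cM$;
\item $\nu_n\to\nu$ vaguely on $(0,\tau]$, and $\beta_n\gamma_nm_n\to\hat m$ vaguely on $(0,\tau)$.
\end{enumerate}
Let $\hat\cS$ be the series $\cS$ attached to $(\psi,\mu)$, with $\hat m$ in place of $m$. Set $v=1-e^{-\varphi}$ if $\gamma_n\equiv1$, and $v=\varphi$ if $\gamma_n\to0$. Then $\Pi_n$ converges vaguely. Its limit is the only measure $\Pi$ on $E$ with first marginal $\nu$ such that $\xi(\{0\})=0$ a.e.\ and
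\[
\Pi\big(1-e^{-\xi(\varphi)};\,H\le h\big)=\hat\cS(v,g_h)\qquad\text{for }h\in(0,\tau]\text{ and small }\varphi\in\cC .
\]
\end{proposition}

The proof is postponed to Section~\ref{sec_cv}. We shall use two observations.

First, under (1), Lemma~\ref{lem_scale} gives $\dd W_n\to\dd W$ vaguely on $[0,\infty)$, and $W_n\to W$ locally uniformly on $(0,\infty)$. Hence
\begin{equation}\label{eq_D}
\gamma_nD_n\to D\ \text{ vaguely on }[0,\infty),\qquad \gamma_nm_n\to m\ \text{ vaguely on }(0,\tau).
\end{equation}
So if $\beta_n\to1$, then (2) follows from (1), with $\hat m=m$ and $\nu((h,\tau])=1/W(h)-1/W(\tau)$.

Second, if $\hat m\neq0$, then $\hat\cS(s\varphi,g_\tau)\sim s\,\hat m(\varphi g_\tau)>0$ as $s\downarrow0$ for a suitable $\varphi$. Thus $\Pi(H>\eps,\|\xi\|>\eps)>0$ for some $\eps>0$. This set is open, so that:
\begin{equation}\label{eq_escape}
\parbox{0.85\textwidth}{\itshape if the proposition applies along a subsequence with $\gamma_n\to0$ and $\hat m\ne0$, then \eqref{eq_tight} fails for the unweighted lineages.}
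\end{equation}

\subsection{Proof of main results}\label{sec_pm}

Under \HA\ we have $N_n/I_n=W_n(\tau)\to W(\tau)$. Hence $N_n\to\infty$ and $\beta_n=N_n/(N_n-1)\to1$.

\begin{proof}[Proof of Theorem~\ref{th_dense}]
For $\delta>0$ we have
\begin{equation}\label{eq_mudelta}
\mu_n([\delta,\tau])\le\int_\delta^\tau\tL_n((x,\tau])\,\dd x\le\|\omega_n\|/\delta,
\end{equation}
which is bounded by Lemma~\ref{lem_scale}. So $\mu_n/\lambda_n\to\delta_0$. Apply Proposition~\ref{prop_cv} with $\gamma_n=1/\lambda_n$, and then Lemma~\ref{lem_array}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_main}]
The implication (ii)$\Rightarrow$(i) and the description of the limit follow from Proposition~\ref{prop_cv} with $\gamma_n=1$ and from Lemma~\ref{lem_array}(i). The limit is nonzero because $W$ is strictly increasing.

\emph{Proof of (a).} By Lemma~\ref{lem_scale}, $\tL_n\to\Lambda$ vaguely on $(0,\tau]$. As $\tLm_n\le\tL_n$, a subsequence of $(\tLm_n)$ converges vaguely on $(0,\tau]$ to a measure dominated by $\Lambda$, which we write $f\Lambda$. By dominated convergence, $\mu$ has density $\int_{(x,\tau]}f\,\dd\Lambda$ on $(0,\tau]$. This density is integrable since $\mu$ is finite.

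\emph{Proof of (b).} Given $\psi$, $\theta$ and $f$, define for large $n$
\[
s_n:=b^2n^2+n^{3/2},\qquad\Gamma_n:=\Lambda|_{(1/n,\tau]}+s_n\delta_{1/n},\qquad k_n:=\alpha+\int r\,\Gamma_n(\dd r)\longrightarrow\infty .
\]
Take $\Lambda_n=\Gamma_n/k_n$, $f_n=f$ on $(1/n,\tau]$, and $f_n(1/n)=\theta n/s_n$. At speed $k_n$, the exponent is $\alpha q+\int(e^{-qr}-1+qr)\Gamma_n(\dd r)$, which tends to $\psi(q)$. At the same speed, $\mu_n$ has density $\theta n\mathbf 1_{x<1/n}+\int_{(x\vee1/n,\tau]}f\,\dd\Lambda$, so it tends to $\mu$. The same limits hold at speed $I_n:=\lceil k_n\rceil\sim k_n$.

\emph{Proof of (c).} By \eqref{eq_Pi}, $W(\tau)$ and $\Pi$ determine $W$ on $[0,\tau]$, hence $\psi$ by Lemma~\ref{lem_scale}(ii). Suppose that $\mu$ and $\mu'$ give the same $\Pi$. Replacing $v$ by $sv$ and expanding in $s$, we get $J_k(v,g_\tau)=J_k'(v,g_\tau)$ for all $k$ and all $v\in\cC$. As $g_\tau>0$ on $(0,\tau)$, the case $k=1$ gives $m=m'$. Hence $D-D'=d\,\delta_0$ on $[0,\tau)$ for some real $d$, and $K(x,\cdot)-K'(x,\cdot)=d\,\delta_x$. The case $k=2$ then reads $d\,m(v^2g_\tau)=0$.

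Recall that $\mu$ and $\mu'$ do not charge $\tau$. If $m=0$, then $\mu=\mu'=0$ because $W$ is strictly increasing. Otherwise $d=0$, so $\dd W*(\mu-\mu')=0$ on $[0,\tau)$, and $\mu=\mu'$ by Lemma~\ref{lem_conv}(i).

\emph{Proof of (i)$\Rightarrow$(ii).} Under (i), $\beta_n\to1$ and $W_n(\tau)$ converges in $(0,\infty)$. By Lemma~\ref{lem_array}(ii), $\nu_n\to\nu\ne0$, and $\nu$ is diffuse. So \eqref{eq_nu} shows that $W_n(h)$ converges in $(0,\infty)$ for each $h\in(0,\tau]$, and that the limit is not constant in $h$. Lemma~\ref{lem_scale}(iii) and (i) give \HA.

Suppose that $\lambda_n\to\infty$ along a subsequence. By the proof of Theorem~\ref{th_dense}, Proposition~\ref{prop_cv} applies along it with $\gamma_n=1/\lambda_n$ and $\hat m=\dd W/W\neq0$. Then \eqref{eq_escape} contradicts Lemma~\ref{lem_array}(ii). Hence $(\mu_n)$ is relatively compact in $\cM$. Since $\Pi_n(G)$ converges for every test function $G$, all its limit points give the same $\Pi$. They coincide by (c), which proves \HB.
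\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor_surv}]
By Proposition~\ref{prop_contour}, the lineages form an i.i.d.\ sequence stopped at an independent geometric index. This index divided by $I_n$ converges in law to $\mathbf e$, and sufficiency follows by conditioning on it in the proof of Lemma~\ref{lem_array}(i).

Conversely, the conclusions of Lemma~\ref{lem_array}(ii) remain valid. Indeed, the quantity which converges in its proof is now $\big(1+(N_n-1)\Pi_n(G)/I_n\big)^{-1}$, and $N_n/I_n\to1$. These conclusions are all that we used to prove (i)$\Rightarrow$(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th_other}]
Take $c_n=N_n$, so that $W_n(\tau)=1$ and $\nu_n((h,\tau])=\beta_n(1/W_n(h)-1)$.

(a) Here $\beta_n\to0$. If there were a nonzero limit, Lemma~\ref{lem_array}(ii) would provide $h\in(0,\tau)$ such that $\nu_n((h,\tau])$ and $\nu_n((h/2,\tau])$ both converge in $(0,\infty)$. Then $R_n:=1/W_n(h)\to\infty$. By concavity of $\log W_n$, we have $1/W_n(h/2)\ge R_n^{\,p}$ with $p=\frac{\tau-h/2}{\tau-h}>1$. So the ratio of the two masses is at least $(R_n^{\,p}-1)/(R_n-1)\to\infty$, a contradiction.

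(b) Here $\beta_n\to\infty$. The first condition in \eqref{eq_star} and the vague convergence of $\nu_n$ each force $W_n\to1$ on $(0,\tau]$. They are therefore equivalent, with $\nu(\dd a)=\rho(a)\dd a$. So this condition is necessary, and we assume it from now on.

By Lemma~\ref{lem_scale}, $\psi_n(q)\to q$, $\dd W_n\to\delta_0$ and $\|\omega_n\|\to0$. For $0<a<a'<\tau$, \eqref{eq_xW} gives
\[
W_n\big(\tfrac{\tau-a'}2\big)^2\,\omega_n([a,a'])\le\tau\,\dd W_n([a,\tau]),
\]
so $(\beta_n\omega_n)$ is vaguely relatively compact on $(0,\tau)$. Applying Lemma~\ref{lem_conv}(ii) twice in \eqref{eq_xW} shows that its only limit point is $x\rho(x)\dd x$. In other words, $\beta_n\tL_n((x,\tau])\dd x\to\rho(x)\dd x$. The densities being nonincreasing, this holds vaguely on $(0,\tau]$. The tails of $\tLm_n$ and $\tL_n-\tLm_n$ are nonnegative and nonincreasing. Hence $(\beta_n\mu_n)$ is vaguely relatively compact on $(0,\tau]$, and each limit point has a density $\rho_1$ such that $\rho_1$ and $\rho-\rho_1$ are nonnegative and nonincreasing. Also $\mu_n([\delta,\tau])\to0$ for $\delta>0$, by \eqref{eq_mudelta}.

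\emph{Sufficiency.} Under \eqref{eq_star} we have $\mu_n\to\theta\delta_0$, and Lemma~\ref{lem_conv}(ii) gives $\beta_nD_n\to(\theta\rho+\rho_1)\dd a$. So Proposition~\ref{prop_cv} applies with $\hat m=(\theta\rho+\rho_1)\dd a$, $K(x,\cdot)=\theta\delta_x$ and $g_h=\mathbf 1_{(0,h]}$. We obtain
\[
\hat\cS(v,g_h)=\int_0^h(\theta\rho+\rho_1)\frac{v}{1+\theta v}\,\dd a=\int_0^h\Big(1-\frac{1-v\rho_1/\rho}{1+\theta v}\Big)\rho\,\dd a .
\]
The last fraction is $\E((1-v)^{B+B'})$, which identifies $\Pi$.

\emph{Necessity.} If $\lambda_n\to\infty$ along a subsequence, the same argument applies with $\gamma_n=1/\lambda_n$, $\mu=\delta_0$ and $\hat m=\rho\,\dd a$. Then \eqref{eq_escape} contradicts Lemma~\ref{lem_array}(ii). Hence every subsequence has a further subsequence satisfying \eqref{eq_star}, always with the same $\Pi$. The first two terms of $\hat\cS$ determine $\theta\rho+\rho_1$ and $\theta(\theta\rho+\rho_1)$, hence $(\theta,\rho_1)$. So \eqref{eq_star} holds along the whole sequence.

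\emph{All triples occur.} Let $\Gamma^1\le\Gamma$ be the measures on $(0,\tau]$ with tails $\rho_1$ and $\rho$, and let $\Gamma^1_k,\Gamma_k$ be their restrictions to $(1/k,\tau]$. For large $k$, consider
\[
\psi^{(k)}(q)=q-\eps_k\int(1-e^{-qr})\Gamma_k(\dd r),\qquad \mu^{(k)}=\theta\delta_0+\eps_k\bar\Gamma_k^1(x)\dd x .
\]
Then $\dd W^{(k)}=\sum_{j\ge0}(\eps_k\bar\Gamma_k(x)\dd x)^{*j}$. If $\eps_k\to0$ fast enough, then $W^{(k)}(\tau)\to1$, and \eqref{eq_star} holds for $(W^{(k)},\mu^{(k)})$ with $1/\eps_k$ in place of $\beta_k$. By Theorem~\ref{th_main}(b), $(\psi^{(k)},\mu^{(k)})$ is the limit attached to some sequence of trees. Take for $\T_k$ a term far enough in this sequence, and set $I_k=\lceil N_k/\eps_k\rceil$. Then $\beta_k\sim1/\eps_k$. Passing to the speed $N_k$ multiplies $W_k$ and $\mu_k$ by factors tending to $1$, so \eqref{eq_star} holds.
\end{proof}

\subsection{Convergence of the lineages}\label{sec_cv}

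\subsubsection{Convergence of the series}

Given a finite set $Q$, write $G_n\rightsquigarrow G$ if the functions $G_n$ are uniformly bounded and $G_n(a_n)\to G(a)$ whenever $a_n\to a\notin Q$. By the continuous mapping theorem \cite[Th.~4.27]{Ka1}, we then have $\pi_n(G_n)\to\pi(G)$ for any finite measures $\pi_n$ converging weakly to a measure $\pi$ with $\pi(Q)=0$.

\begin{lemma}\label{lem_series}
Let $\gamma_n$ and $v$ be as in Proposition~\ref{prop_cv}, and assume (1). Let $\beta_n'>0$ be such that $\beta_n'\gamma_nm_n\to\hat m$ vaguely on $(0,\tau)$. Let $\varphi\in\cC$ be small and supported by $V=[\delta,\tau-\delta]$. If $g_n\rightsquigarrow g$ on $V$ for some finite $Q\subset V$, then $\beta_n'\cS_n(v_n,g_n)\to\hat\cS(v,g)$.
\end{lemma}

\begin{proof}
The sequences $\gamma_n\lambda_nW_n(\tau)$ and $\beta_n'm_n(v_n)$ are bounded. By \eqref{eq_geom}, it is enough to prove the convergence of each term of the series. The functions $w_n:=v_n/\gamma_n$ converge uniformly to $v$. For $G$ vanishing outside $V$, set
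\[
\mathcal K_nG(x):=w_n(x)\Big(\int G(x+z)\,\gamma_nD_n(\dd z)-\int\frac{W_n(a-x)}{W_n(a)}\,G(a)\,\gamma_nD_n(\dd a)\Big),
\]
and define $\mathcal K$ likewise from $v$, $W$ and $D$. Then
\[
\beta_n'J_{n,k}(v_n,g_n)=\beta_n'\gamma_nm_n\big(\mathcal K_n^{k-1}(w_ng_n)\big),
\]
and $w_ng_n\rightsquigarrow vg$ on $\R$. As $\hat m$ is diffuse, it remains to check that $G_n\rightsquigarrow G$ implies $\mathcal K_nG_n\rightsquigarrow\mathcal KG$.

Uniform boundedness is clear. The measures $\mu_n$ have nonincreasing densities, so $\mu$ has no atom outside $0$. The same holds for $\dd W$, hence for $D$. Let $x_n\to x\in V\setminus Q$. The first integrand in $\mathcal K_nG_n(x_n)$ converges in the sense of $\rightsquigarrow$, with exceptional set $Q-x$. So does the second one, with exceptional set $Q\cup\{x\}$. Neither set contains $0$, so both are $D$-null, and we conclude by \eqref{eq_D}.
\end{proof}

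\subsubsection{Proof of Proposition~\ref{prop_cv}}

\emph{Tightness.} Fix $\eps\in(0,\tau)$. For $a\le\eps/2$, concavity of $\log W_n$ gives
\[
g_{n,\tau}(a)-g_{n,\eps}(a)\le1-\frac{W_n(\eps-a)}{W_n(\eps)}\le\frac{4a}\eps\log\frac{W_n(\eps/2)}{W_n(\eps/4)}\le\frac{4a}{\eps}\,\frac{W_n(\tau)\,\nu_n([\eps/4,\tau])}{\beta_n}.
\]
By Lemma~\ref{lem_scale}(iv), $W_n(2a)\le(1+C)W_n(a)$ for $a\le\tau/2$. Hence for $\delta\le\eps/2$,
\[
\int_0^\delta a\,m_n(\dd a)\le\sum_{j\ge0}2^{-j}\delta\,\frac{D_n([0,2^{-j}\delta])}{W_n(2^{-j-1}\delta)}\le2(1+C)\lambda_n\delta .
\]
With \eqref{eq_nu}, we obtain a constant $C_\eps$ such that
\begin{equation}\label{eq_zero}
\sup_n\Pi_n\big(\xi([0,\delta]);\,H>\eps\big)\le C_\eps\delta,\qquad 0<\delta\le\eps/2 .
\end{equation}
Besides, $\Pi_n(\xi((\delta,\tau]))\le\beta_n\gamma_nm_n((\delta,\tau))$. This is bounded by (2), since $m_n$ has a nonincreasing density. Thus $\Pi_n(1+\|\xi\|;H>\eps)$ is bounded for every $\eps$. The sets $\{H\ge\eps,\ \|\xi\|\le M\}$ being compact, $(\Pi_n)$ is vaguely relatively compact.

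\emph{Identification.} Let $\Pi$ be a limit point. Its first marginal is $\nu$, which is diffuse; in particular $H<\tau$ a.e. By \eqref{eq_zero} and the lower semicontinuity of $\xi([0,\delta))\mathbf 1_{H>\eps}$, we have $\xi(\{0\})=0$ a.e. The function $(1-e^{-\xi(\varphi)})\mathbf 1_{H\le h}$ has bounded support in $E$ and is $\Pi$-a.e.\ continuous. So we may pass to the limit in \eqref{eq_Lap}, using Lemma~\ref{lem_series} with $\beta'_n=\beta_n$ and $Q=\{h\}\cap V$. This gives the announced formula.

\emph{Uniqueness.} For $\eps<h$, the stated properties determine $\Pi(e^{-s\xi(\varphi)};\,\eps<H\le h)$ for every $\varphi\in\cC$ and small $s>0$, hence for all $s>0$ by analyticity. They also imply that $\xi$ is carried by $(0,\tau)$. So they determine the finite measures $\Pi(\xi\in\cdot\,;\,\eps<H\le h)$, and therefore $\Pi$. \qed

\subsubsection{Proof of Theorem~\ref{th_first}}

Take $\gamma_n=1$ in the first case and $\gamma_n=1/\lambda_n$ in the second, so that (1) holds. By independence, it is enough to prove the convergence of $\gamma_n\xi_n^{(0)}$. This measure vanishes if $x_n\ge\tau$, and $g^0=0$. So we may assume that $y_n:=\tau-x_n\in(0,\tau)$. Below, $\P_z$ and $u_\tau$ refer to rank $n$, we set $A:=\{T^-<T_\tau\}$, and the constants $C_i$ depend neither on $n$ nor on $\delta\in(0,\tau/2)$.

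\emph{Mutations near depth $0$.} By Lemma~\ref{lem_scale}(iv), $u_\tau(z,a)\le W_n(z)-W_n(z-a)\le CW_n(a)$. For $z\le\tau/2$, we also have $\P_z(A)\ge1-W_n(\tau/2)/W_n(\tau)$, which stays away from $0$. For such $z$, \eqref{eq_mom} gives
\[
\E_z\big(\gamma_n\xi([0,\delta]);A\big)\le C\gamma_nD_n([0,\delta])\le C_1W_n(\delta)\,\P_z(A).
\]
If $z>\tau/2$, jumps starting from $[0,\delta]$ occur strictly after the first passage of $Y$ below $\tau/2$. By the strong Markov property at that time, the inequality between the extreme terms holds for all $z<\tau$.

\emph{Mutations near depth $\tau$.} On $[\tau/2,\tau)$, the density of $\gamma_nm_n$ is at most $\frac4\tau\gamma_nm_n([\frac\tau4,\frac\tau2])\le C_2$. Therefore
\[
\E_{y_n}\big(\gamma_n\xi([\tau-\delta,\tau]);A\big)\le C_2\int_{\tau-\delta}^\tau\big(W_n(\tau-a)-W_n(y_n-a)\big)\dd a\le C_2\,x_nW_n(\delta).
\]
By concavity of $\log W_n$, we have $\P_{y_n}(A)\ge1-e^{-\ell_nx_n}$, where $\ell_n:=\frac1\tau\log\frac{W_n(2\tau)}{W_n(\tau)}$ has a positive limit. Combining the two estimates,
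\begin{equation}\label{eq_ends}
\limsup_n\E\Big(\gamma_n\xi_n^{(0)}\big([0,\delta]\cup[\tau-\delta,\tau]\big)\Big)\le C_3W(\delta),
\end{equation}
which tends to $W(0)=0$ as $\delta\to0$.

\emph{Intermediate depths.} Set
\[
g_n(a):=\frac{u_\tau(y_n,a)}{\P_{y_n}(A)}=W_n(\tau)\,\frac{W_n(\tau-a)-W_n(\tau-a-x_n)}{W_n(\tau)-W_n(\tau-x_n)}-W_n(\tau-a).
\]
We claim that $g_n\to g^y$ uniformly on $[\delta,\tau-\delta]$. Since $W$ is continuous on $\R$, the monotone functions $W_n$ converge uniformly on $(-\infty,\tau]$, which settles the case $y<\tau$. If $y=\tau$, then $x_n\to0$. The concave functions $\log W_n$ converge to the $C^1$ function $\log W$. So their difference quotients with step $x_n$ converge to $W'/W$, locally uniformly on $(0,\infty)$. Hence $(W_n(\cdot)-W_n(\cdot-x_n))/x_n\to W'$ locally uniformly. As $W'(\tau)\ge W(\tau)\lim\ell_n>0$, the claim follows.

By \eqref{eq_mom}, $\E(\gamma_n\xi_n^{(0)}([\delta,\tau-\delta]))=\gamma_n\int_\delta^{\tau-\delta}g_n\,\dd m_n$ is bounded. With \eqref{eq_ends}, this shows that $(\gamma_n\xi_n^{(0)})$ is tight and that its limit points are carried by $(0,\tau)$. As in \eqref{eq_Lap}, for small $\varphi\in\cC$,
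\[
\E\big(1-e^{-\gamma_n\xi_n^{(0)}(\varphi)}\big)=\cS_n(v_n,g_n).
\]
This tends to $\cS(v,g^y)$, by Lemma~\ref{lem_series} with $\beta_n'=1$ and by \eqref{eq_D}. The limit point is unique by the analyticity argument used above. \qed

\section{Appendix}

\subsection{A lemma on convolutions}

\begin{lemma}\label{lem_conv}
\begin{enumerate}[\upshape(i)]
\item Let $A\in\cM$ satisfy $A([0,\delta])>0$ for all $\delta>0$, and let $B$ be a finite signed measure on $[0,\tau]$. If $A*B=0$ on $[0,\tau)$, then $B=0$ on $[0,\tau)$.
\item Suppose that $A_n\to s\delta_0$ and $B_n\to t\delta_0$ in $\cM$, and that $\beta_nA_n\to A$ and $\beta_nB_n\to B$ vaguely on $(0,\tau)$. Then $\beta_n(A_n*B_n)\to tA+sB$ vaguely on $(0,\tau)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Titchmarsh's theorem \cite{T} states that if the convolution of two integrable functions vanishes a.e.\ on $[0,\tau]$, then they vanish a.e.\ on intervals $[0,s]$ and $[0,t]$ respectively, with $s+t\ge\tau$. Apply it to the distribution functions of $A$ and $B$.

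(ii) Let $\phi\in\cC$ be supported by $[2\delta,\tau-\delta]$, where $\delta$ and $\tau-\delta$ are not atoms of $A+B$. Split the integral $\beta_n\iint\phi(x+y)A_n(\dd x)B_n(\dd y)$ according to whether $x\ge\delta$ or not. In the first part $x\in[\delta,\tau-\delta]$, and weak convergence of the product measures gives the limit $tA(\phi)$. In the second part $y\in[\delta,\tau-\delta]$, and the limit is $sB(\phi)$ for the same reason.
\end{proof}

\subsection{Convergence of scale functions}

The convergence of $W_n$ in point (i) below is known, see \cite{LS} and \cite[Prop.~4.1]{D2}.

\begin{lemma}\label{lem_scale}
Let $\psi_n\in\cL$ be exponents of non-monotone processes with finite variation, with Lévy measures $\tL_n$.
\begin{enumerate}[\upshape(i)]
\item If $\psi_n\to\psi\in\cL$, then $\alpha_n\to\alpha$, $\omega_n\to\omega$ in $\cM$, $\tL_n\to\Lambda$ vaguely on $(0,\tau]$, and $W_n\to W$ locally uniformly on $(0,\infty)$.
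\item An element of $\cL$ is determined by the restriction of its scale function to $[0,\tau]$.
\item If $W_n(h)$ converges in $(0,\infty)$ for each $h\in(0,\tau]$, then $\psi_n$ converges to an element of $\cL$.
\item In the setting of (i), there is a constant $C$ such that $W_n(z)-W_n(z-a)\le CW_n(a)$ for all $n$, $z\le\tau$ and $a\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with a compactness remark. By \eqref{eq_F},
\[
F_n(q+1)-F_n(q)=\int e^{-qx}\,\frac{1-e^{-x}}x\,\omega_n(\dd x).
\]
So if $\psi_n(q)$ and $\psi_n(q+1)$ are bounded for some $q>0$, then $\|\omega_n\|$ and $\alpha_n$ are bounded. By Helly's theorem applied to the tails of $\tL_n$, every limit point of $(\alpha_n,\omega_n)$ is again of the form appearing in \eqref{eq_F}. The exponents and the Lévy measures converge along the corresponding subsequence.

(i) The first three assertions follow from this remark, since $\psi$ determines $(\alpha,\omega)$. For $q>\eta$ we eventually have $\psi_n(q)>0$, that is, $\eta_n<q$. Thus the Laplace transforms of $\dd W_n$ converge to that of $\dd W$ on $(\eta,\infty)$. The continuity theorem gives $W_n\to W$ on $(0,\infty)$, and the convergence is locally uniform by monotonicity.

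(ii) Suppose that $W_1=W_2$ on $[0,\tau]$. By \eqref{eq_xW} and Lemma~\ref{lem_conv}(i), $\omega_1=\omega_2$ on $[0,\tau)$, and neither measure charges $\tau$. Thus $F_1-F_2=\alpha_1-\alpha_2$, which means that $\dd W_2-\dd W_1=(\alpha_1-\alpha_2)\,\dd W_1*\dd W_2$. Evaluating on $[0,\tau]$ gives $\alpha_1=\alpha_2$.

(iii) Concavity of $\log W_n$ and convergence at $\tau/2$ and $\tau$ give $W_n(x)\le C'e^{C'x}$ for all $x\geq0$. Moreover $W_n\ge W_n(\tau)$ on $[\tau,\infty)$. Hence for $q>C'$, the integral $\int e^{-qx}W_n(x)\dd x$ stays away from $0$ and $\infty$. This integral equals $1/\psi_n(q)$ for $q>\eta_n$, and blows up as $q\downarrow\eta_n$. So $\eta_n\le C'$, and $\psi_n(q)$ stays away from $0$ and $\infty$ for each $q>C'$. By the initial remark, every subsequence of $(\psi_n)$ has a limit point in $\cL$. By (i) and (ii), all limit points coincide.

(iv) With $c_n=1/W_n(0)$, we have $F_n(q)=c_n-\int e^{-qx}\tL_n((x,\tau])\dd x$ and $F_n(\eta_n)\ge0$. Hence $U_n:=c_ne^{-\eta_nx}\dd W_n(x)$ is the renewal measure of the subprobability measure $c_n^{-1}e^{-\eta_nx}\tL_n((x,\tau])\dd x$. Any renewal measure satisfies $U_n([z-a,z])\le U_n([0,a])$. So $W_n(z)-W_n(z-a)\le e^{\eta_n\tau}W_n(a)$, and $(\eta_n)$ is bounded by the proof of (i).
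\end{proof}

\end{document}
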